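\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf A short proof of Tolev's formula \\ for the ternary Goldbach problem \\
with two weighted variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tolev found an asymptotic formula for the number of solutions of $p_1+p_2+p_3=N$,
where $p_1$ and $p_2$ are weighted by their numbers of representations as $k^2+m^2+1$.
We derive it, with a smaller remainder term, from three textbook results: the
Bombieri--Vinogradov theorem, Vinogradov's exponential sum estimate and the upper bound sieve.
\end{abstract}

\paragraph{Notations.}

Throughout, $N$ is a large odd integer, $\LL=\log N$, and $p,p',p_i$ are primes.
The functions $\mu$, $\varphi$, $\tau$, $\zeta$ have their usual meaning, $\omega(n)$ counts
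the distinct prime factors of $n$, and $\chi$ is the non-trivial character modulo $4$.
Thus $r(n)=4\sum_{d\mid n}\chi(d)$ counts the representations of $n$ as a sum of two squares.
We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise.
Further, $e(\alpha)=e^{2\pi i\alpha}$, $c_q(n)$ is Ramanujan's sum, $\|\alpha\|$ is the distance
from $\alpha$ to the nearest integer, and $\one_{\mathcal C}$ is the indicator of a
condition $\mathcal C$. The greatest common divisor and least common multiple are $(m,n)$ and $[m,n]$.
For a function $f$ on the positive integers,
\[
 \widehat f(\alpha)=\sum_{n\le N}f(n)e(\alpha n),\qquad
 \|f\|_j=\Big(\sum_{n\le N}|f(n)|^j\Big)^{1/j}.
\]

\section{Introduction and statement of the result.}

Vinogradov's three primes theorem \cite{Vin} says that the solutions of $p_1+p_2+p_3=N$,
counted with the weight $(\log p_1)(\log p_2)(\log p_3)$, number asymptotically
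$\frac12N^2\mathfrak S^{(3)}(N)$, where
\[
 \mathfrak S^{(3)}(N)=\prod_{p\nmid N}\Big(1+\frac1{(p-1)^3}\Big)
 \prod_{p\mid N}\Big(1-\frac1{(p-1)^2}\Big).
\]
The work of Hooley and Linnik on the Hardy--Littlewood problem (see \cite{Linnik} and
\cite{Hooley}, Ch.~5) gives an asymptotic formula for $\sum_{p\le N}r(p-1)$.
In 2009 Tolev \cite{Tolev} brought the two problems together in the sum
\[
 R(N)=\sum_{p_1+p_2+p_3=N}r(p_1-1)\,r(p_2-1)\,(\log p_1)(\log p_2)(\log p_3).
\]
Its singular series is
\begin{equation}\label{SR}
 \mathfrak S_R(N)=\pi^2\,\mathfrak S^{(3)}(N)\prod_{p>2}\Big(1+\chi(p)\frac{V_p}{p^2A_p}\Big),
\end{equation}
where $A_p=p^2-3p+3-\one_{p\mid N}$ and
\begin{equation}\label{Vp}
 V_p=\begin{cases}
 2p^2-6p+(p+3)\chi(p) & \text{if } p\nmid N(N-1)(N-2),\\
 2p^2-4p+(p+2)\chi(p) & \text{if } p\mid N,\\
 4p^2-6p+(3-p)\chi(p) & \text{if } p\mid N-1,\\
 2p^2-6p+(3+p-p^2)\chi(p) & \text{if } p\mid N-2.
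 \end{cases}
\end{equation}
With $\theta_0=\frac12-\frac14e\log2=0.0289\dots$, he proved that
\begin{equation}\label{old}
 R(N)=\tfrac12N^2\mathfrak S_R(N)+O\big(N^2\LL^{-\theta_0}(\log\LL)^7\big).
\end{equation}
Our purpose is to give a simpler proof of \eqref{old}. It yields somewhat more.

\begin{theorem}\label{T1}
Let $\theta_1=\frac32-\sqrt2=0.0857\dots$. For every fixed $\varepsilon>0$,
\[
 R(N)=\tfrac12N^2\mathfrak S_R(N)+O\big(N^2\LL^{-\theta_1+\varepsilon}\big).
\]
In particular, \eqref{old} holds.
\end{theorem}

The only earlier proof of \eqref{old} that we know is the original one. It treats six sums
separately. For these it needs two theorems of Bombieri--Vinogradov type for the binary and
ternary Goldbach problems, two lemmas of Hooley on the divisors of $p-1$ near $\sqrt N$,
and a version of a third such lemma for Goldbach pairs. We use none of these results.

Two observations make this possible. First, the unweighted prime $p_3$ can be replaced at the
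outset by a short sum of Ramanujan sums, all of whose moments are small. After that we need
information on only one prime at a time, and the divisors near $\sqrt N$ enter only through
a first moment. Second, the sieve reduces this first moment to an average with no primes in it,
which Plancherel's formula bounds by an Euler product. This is where $\theta_1$ comes from.

Several ingredients are borrowed. The division of the divisors into three ranges, and the
cancellation in the top range (Lemma~\ref{L4}), are due to Hooley \cite{Hooley} and are also used
in \cite{Tolev}. The substitute for $p_3$ is Heath-Brown's \cite{HB}, and Lemma~\ref{L1} is
essentially known; compare \cite{Grimmelt} and \cite{KMTT}. Plancherel's formula and the weights
$\lambda^{\omega(a)}$ in Lemma~\ref{L2} are standard tools for Hooley's $\Delta$-function;
see \cite{HT} and, for its twist by a character, de la Bret\`eche and Tenenbaum \cite{BT}.
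The passage to a logarithmic average in Lemma~\ref{L3} is modelled on the study of integers
with a divisor in a given interval, as in Ford \cite{Ford}.

Among related results, Matom\"aki \cite{Mato} and Tolev \cite{TolevB} treated the binary problem
with one prime of the form $k^2+m^2+1$, for almost all even integers. Ter\"av\"ainen \cite{Ter}
showed that every large odd integer is a sum of three such primes, without an asymptotic formula.
For the Hardy--Littlewood problem itself, Assing, Blomer and Li \cite{ABL} saved an arbitrary
power of the logarithm by means of automorphic forms. We need nothing of that depth, and we do
not suggest that $\theta_1$ is best possible in Theorem~\ref{T1}.

\section{Some lemmas.}

We begin by stating the three classical results. Let
\[
 E(k)=\max_{0\le x\le N}\,\max_{l}\,
 \bigg|\sum_{\substack{n\le x\\ n\equiv l\ (\mathrm{mod}\ k)}}\vartheta(n)
 -\one_{(l,k)=1}\frac{x}{\varphi(k)}\bigg|.
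\]
By the Bombieri--Vinogradov theorem (\cite{Dav}, Ch.~28) there is a constant $B_0>0$ with
\begin{equation}\label{BV}
 \sum_{k\le\sqrt N\LL^{-B_0}}E(k)\ll N\LL^{-100}.
\end{equation}
(The classes with $(l,k)>1$ are harmless, as each contains at most one prime.)
Vinogradov's estimate (\cite{Vaug}, Theorem~3.1) states that
\begin{equation}\label{Vino}
 \widehat\vartheta(\alpha)\ll\big(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\big)\LL^4
 \quad\text{if}\quad (a,q)=1,\ \ q\le N,\ \ |\alpha-a/q|\le q^{-2}.
\end{equation}
Finally, let $y\ge2$ and choose $\rho(p)\le2$ residue classes modulo each $p\le y$.
By the upper bound sieve (\cite{HR}, Theorem~2.2, applied to an interval of length $X+y$),
the number of integers in an interval of length $X$ which avoid all these classes is
\begin{equation}\label{sieve}
 \ll (X+y)\prod_{p\le y}\Big(1-\frac{\rho(p)}p\Big),
\end{equation}
with an absolute implied constant.

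From now on
\[
 Q=\LL^{20},\qquad D=\sqrt N\LL^{-B_0-21},\qquad
 \Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}\,c_q(n).
\]
The function $\Lambda_Q$ will take the place of the third prime.

\begin{lemma}\label{L1}
Uniformly for real $\alpha$, and for each fixed integer $k\ge1$, we have
\[
 \widehat\vartheta(\alpha)-\widehat{\Lambda_Q}(\alpha)\ll N\LL^{-6},
 \qquad\qquad \sum_{n\le N}|\Lambda_Q(n)|^k\ll_k N\LL .
\]
\end{lemma}

{\bf Proof:} Let $K(\beta)=\sum_{n\le N}e(\beta n)$, so that $K(\beta)\ll\|\beta\|^{-1}$ and
\[
 \widehat{\Lambda_Q}(\alpha)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}
 \sum_{\substack{1\le a\le q\\(a,q)=1}}K(\alpha-a/q).
\]
Call a fraction in this sum \emph{close} if $\|\alpha-a/q\|\le Q^2/N$. At most one fraction is
close, and the others contribute $O(N/Q)$ in total.

Suppose that $a/q$ is close. Splitting into classes modulo $q$ and using \eqref{BV}, we get
\[
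 \sum_{n\le x}\Big(\vartheta(n)e(an/q)-\frac{\mu(q)}{\varphi(q)}\Big)\ll QN\LL^{-100}
 \qquad(x\le N).
\]
By partial summation,
$\widehat\vartheta(\alpha)=\frac{\mu(q)}{\varphi(q)}K(\alpha-a/q)+O(Q^3N\LL^{-100})$.
If no fraction is close, Dirichlet's theorem provides a reduced $a/q$ with $q\le N/Q$ and
$|\alpha-a/q|\le Q/(qN)$. Necessarily $q>Q$, so \eqref{Vino} gives
$\widehat\vartheta(\alpha)\ll N\LL^{-6}$. In both cases the first estimate follows.

Now let $P=\prod_{p\le Q}p$. As $c_q(n)$ is multiplicative in $q$ and
$c_p(n)=p\one_{p\mid n}-1$, we have
\[
 |\Lambda_Q(n)|\le\prod_{p\le Q}\Big(1+\frac{|c_p(n)|}{p-1}\Big)\ll2^{\omega((n,P))}\log Q.
\]
This gives the second estimate, because $\log Q\ll\log\LL$ and
\[
 \sum_{n\le N}2^{k\omega((n,P))}=\sum_{n\le N}\,\sum_{d\mid(n,P)}(2^k-1)^{\omega(d)}
 \le N\prod_{p\le Q}\Big(1+\frac{2^k}p\Big)\ll_k N(\log Q)^{2^k}.\qquad\square
\]

The next two lemmas concern the divisors near $\sqrt N$. For real $v>0$ put
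\[
 F(a,v)=\sum_{\substack{d\mid a\\ D<dv\le N/D}}\chi(d).
\]
We first average over $v$, and save a factor $\LL^{\theta_1}$ over the trivial bound.

\begin{lemma}\label{L2}
We have
\[
 \sum_{a\le N}\frac1a\int_1^N|F(a,v)|\,\frac{dv}v\ll\LL^{2-\theta_1}\log\LL .
\]
\end{lemma}

{\bf Proof:} Put $\sigma=1+1/\LL$ and $\lambda=1/\sqrt2$. Since $a^{-1}\ll a^{-\sigma}$ for
$a\le N$, Cauchy's inequality shows that the left side is $\ll(\Sigma_1\Sigma_2)^{1/2}$, where
\[
 \Sigma_1=\LL\sum_{a=1}^\infty\frac{\lambda^{-\omega(a)}}{a^\sigma},\qquad
 \Sigma_2=\sum_{a=1}^\infty\frac{\lambda^{\omega(a)}}{a^\sigma}\int_0^\infty F(a,v)^2\,\frac{dv}v .
\]
From the Euler product, $\Sigma_1\ll\LL\,\zeta(\sigma)^{1/\lambda}\ll\LL^{1+\sqrt2}$.
For real $t$ we have
\[
 \int_0^\infty F(a,v)\,v^{it}\,\frac{dv}v=\tau_t(a)\int_D^{N/D}v^{it}\,\frac{dv}v,
 \qquad\text{where}\quad \tau_t(a)=\sum_{d\mid a}\chi(d)d^{-it}.
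\]
The integral on the right is $\ll(\log\LL)/(1+|t|)$. Hence, by Plancherel's formula,
\[
 \Sigma_2\ll(\log\LL)^2\int_{-\infty}^\infty\,
 \sum_{a=1}^\infty\frac{\lambda^{\omega(a)}|\tau_t(a)|^2}{a^\sigma}\,\frac{dt}{1+t^2}.
\]
The function $\tau_t$ is multiplicative, $|\tau_t(p^j)|\le j+1$, and
$|\tau_t(p)|^2=2+2\,\mathrm{Re}\,\chi(p)p^{-it}$ for $p>2$. So the sum over $a$ is
\[
 \ll\exp\bigg(2\lambda\sum_p\frac{1+\mathrm{Re}\,\chi(p)p^{-it}}{p^\sigma}\bigg)
 \ll\big|\zeta(\sigma)L(\sigma+it,\chi)\big|^{2\lambda}.
\]
Partial summation gives $L(\sigma+it,\chi)\ll\log(2+|t|)$. Therefore
$\Sigma_2\ll\LL^{\sqrt2}(\log\LL)^2$, and the lemma follows since
$\frac12+\sqrt2=2-\theta_1$. $\square$

\medskip
The sieve carries this saving over to the shifted primes.

\begin{lemma}\label{L3}
We have
\[
 \sum_{p\le N}|F(p-1,1)|\ll N\LL^{-1-\theta_1}(\log\LL)^8 .
\]
\end{lemma}

{\bf Proof:} Define $y$ by $\log y=\LL/(\log\LL)^2$. Call an integer \emph{smooth} if all its
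prime factors are $\le y$, and \emph{rough} if all of them exceed $y$. Write $p-1=am$ with $a$
smooth and $m$ rough.

When $a>N^{1/10}$ we use $|F(am,1)|\le\tau(a)\tau(m)$ and Rankin's trick with $\eta=1/\log y$.
Since $y^\eta<3$, these primes contribute
\[
 \ll N\LL\sum_{\substack{a>N^{1/10}\\ a\text{ smooth}}}\frac{\tau(a)}a
 \le N^{1-\eta/10}\LL\prod_{p\le y}\big(1-p^{\eta-1}\big)^{-2}
 \ll N^{1-\eta/10}\LL^7\ll N\LL^{-2}.
\]

Now fix a smooth $a\le N^{1/10}$. As $(a,m)=1$, we have
\[
 |F(am,1)|=\Big|\sum_{kl=m}\chi(k)F(a,k)\Big|\le\sum_{kl=m}|F(a,k)|.
\]
We sum first over $l$ and then over $k$. Note that $F(a,v)\ne0$ requires $D/a<v\le N/D$, and
hence $v>N^{1/3}$ and $av\le N^{2/3}$.

Let $k$ be rough with $F(a,k)\ne0$. Then both $N/(ak)$ and the prime $akl+1$ exceed $y$.
Modulo each $p'\le y$, the integer $l\le N/(ak)$ avoids the class $0$ and, if $p'\nmid a$,
also the class $-(ak)^{-1}$. By \eqref{sieve}, the number of such $l$ is
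\begin{equation}\label{suml}
 \ll\frac N{ak}\cdot\frac{a}{\varphi(a)}\cdot\frac1{\log^2y}\ll\frac{N\log\LL}{ak\log^2y}.
\end{equation}

As a function of $v$, $F(a,v)$ is bounded by $\tau(a)$ and has at most $2\tau(a)$ jumps.
So we can cut $(N^{1/3},N]$ into $O(\tau(a)+\LL)$ intervals $(v_1,v_2]$, with $v_2\le2v_1$,
on each of which it is constant. For such an interval \eqref{sieve} gives
\[
 \sum_{\substack{v_1<k\le v_2\\ k\text{ rough}}}\frac1k\ll\frac{v_2-v_1+y}{v_1\log y}
 \ll\frac1{\log y}\int_{v_1}^{v_2}\frac{dv}v+N^{-1/4}.
\]
Since $\tau(a)\ll N^{1/100}$, it follows that
\begin{equation}\label{sumk}
 \sum_{k\text{ rough}}\frac{|F(a,k)|}k\ll\frac1{\log y}\int_1^N|F(a,v)|\,\frac{dv}v+N^{-1/5}.
\end{equation}
By \eqref{suml} and \eqref{sumk}, the sum in the lemma is
\[
 \ll\frac{N\log\LL}{\log^3y}\sum_{a\le N}\frac1a\int_1^N|F(a,v)|\,\frac{dv}v+N\LL^{-2},
\]
and Lemma~\ref{L2} finishes the proof. $\square$

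\medskip
We turn to the other divisors. Define functions $f,g,h$, supported on the primes, by
\[
 f(p)=r(p-1)\log p,\qquad h(p)=4F(p-1,1)\log p,\qquad g=f-h .
\]
Thus $g(p)$ involves only the divisors $d$ of $p-1$ with $d\le D$ or $d>N/D$.
Its distribution in residue classes is described by
\[
 \kappa_p=1+\frac{\chi(p)}{p(p-1)},\qquad
 w_p(b)=\frac1{p-1}\bigg(\Big(1-\frac{\chi(p)}p\Big)\one_{p\nmid b}
 +\chi(p)\one_{p\mid b-1}\bigg).
\]
Observe that $0\le w_p(b)\le1$ and $\sum_{b\bmod p}w_p(b)=\kappa_p$.

\begin{lemma}\label{L4}
Uniformly for squarefree $q\le Q$, integers $b$ and $0\le x\le N$,
\[
 \sum_{\substack{n\le x\\ n\equiv b\ (\mathrm{mod}\ q)}}g(n)=xW(q,b)+O\big(N\LL^{-80}\big),
 \qquad W(q,b)=\pi\prod_{p\nmid q}\kappa_p\prod_{p\mid q}w_p(b).
\]
\end{lemma}

{\bf Proof:} If $(b,q)>1$, then $W(q,b)=0$ and the sum has at most one non-zero term.
So let $(b,q)=1$. An integer $k$ is determined by $[k,q]$ and $(k,q)$, whence by \eqref{BV}
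\begin{equation}\label{BVq}
 \sum_{k\le4D}E([k,q])\ll QN\LL^{-100}=N\LL^{-80}.
\end{equation}

For the divisors $d>N/D$ write $p-1=dm$. Their contribution is
\[
 4\sum_{m<D}\ \sum_{j=\pm1}j
 \sum_{\substack{1+mN/D<p\le x\\ p\equiv1+jm\ (\mathrm{mod}\ 4m)\\ p\equiv b\ (\mathrm{mod}\ q)}}\log p .
\]
The numbers $1\pm m$ agree modulo $2m$. Moreover $2m$ is divisible by every prime factor of $4m$
and, as $q$ is squarefree, by $(4m,q)$. So the two congruences define a reduced class modulo
$[4m,q]$ either for both values of $j$ or for neither. The main terms therefore cancel, and by
\eqref{BVq} the contribution is $O(N\LL^{-80})$.

For $d\le D$, the congruences $p\equiv1\pmod d$ and $p\equiv b\pmod q$ are compatible exactly
when $(d,q)\mid b-1$, and they then define a reduced class modulo $[d,q]$.
By \eqref{BVq} these divisors contribute $4xS/\varphi(q)+O(N\LL^{-80})$, where
\[
 S=\sum_{\substack{d\le D\\(d,q)\mid b-1}}\chi(d)\frac{\varphi((d,q))}{\varphi(d)}
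  =\sum_{d\le D}\frac{\chi(d)}d\sum_{k\mid d}\gamma(k).
\]
Here $\gamma$ is the multiplicative function supported on squarefree integers with
$\gamma(p)=1/(p-1)$ for $p\nmid q$ and $\gamma(p)=p\one_{p\mid b-1}-1$ for $p\mid q$.
We have $\sum_k|\gamma(k)|k^{-1/2}\ll q$, and $\sum_{l\le X}\chi(l)/l=\pi/4+O(X^{-1/2})$
for all $X>0$. Hence
\[
 S=\sum_{k=1}^\infty\frac{\chi(k)\gamma(k)}k\sum_{l\le D/k}\frac{\chi(l)}l
  =\frac\pi4\prod_p\Big(1+\frac{\chi(p)\gamma(p)}p\Big)+O\big(qD^{-1/2}\big).
\]
The factor at $p$ equals $\kappa_p$ if $p\nmid q$, and $(p-1)w_p(b)$ if $p\mid q$. $\square$

\section{Proof of Theorem~\ref{T1}.}

\paragraph{Beginning.}

Each of $|f(p)|$, $|g(p)|$, $|h(p)|$ is at most $4\LL\,\tau(p-1)$. The elementary bounds for
the mean values of $\tau$ and $\tau^2$ give
\begin{equation}\label{norms}
 \|g\|_1\ll N\LL^2,\qquad \|f\|_2^2+\|g\|_2^2+\|h\|_2^2\ll N\LL^5 .
\end{equation}
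Write $I(f_1,f_2,f_3)$ for the sum of $f_1(n_1)f_2(n_2)f_3(n_3)$ over the solutions of
$n_1+n_2+n_3=N$ in positive integers. Then $R(N)=I(f,f,\vartheta)$. By Lemma~\ref{L1},
Parseval's identity and \eqref{norms},
\[
 R(N)-I(f,f,\Lambda_Q)
 =\int_0^1\widehat f(\alpha)^2\big(\widehat\vartheta(\alpha)-\widehat{\Lambda_Q}(\alpha)\big)
 e(-N\alpha)\,d\alpha\ll N^2\LL^{-1}.
\]
Since $I$ is symmetric and $h=f-g$, we obtain
\begin{equation}\label{split}
 R(N)=R_1+R_2+O\big(N^2\LL^{-1}\big),\qquad R_1=I(g,g,\Lambda_Q),\quad R_2=I(h,f+g,\Lambda_Q).
\end{equation}

\paragraph{The evaluation of $R_1$.}

By the definition of $\Lambda_Q$,
\[
 R_1=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}\sum_{b_1,b_2\bmod q}c_q(N-b_1-b_2)
 \sum_{\substack{n_1+n_2<N\\ n_i\equiv b_i\ (\mathrm{mod}\ q)}}g(n_1)g(n_2).
\]
Apply Lemma~\ref{L4} to the sum over $n_2$ and then, with partial summation, to the sum over
$n_1$. By \eqref{norms} and the bound $W(q,b)\ll1$, the innermost sum equals
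\[
 \tfrac12N^2\,W(q,b_1)W(q,b_2)+O\big(N^2\LL^{-78}\big).
\]
As $|c_q(n)|\le\varphi(q)$, the errors total $O(Q^3N^2\LL^{-78})$. For squarefree $q$ we have
\[
 \frac{\mu(q)}{\varphi(q)}\,c_q(n)=\prod_{p\mid q}\Big(\frac p{p-1}\one_{p\nmid n}-1\Big),
\]
so the Chinese remainder theorem gives
\begin{equation}\label{R1a}
 R_1=\frac{\pi^2}2N^2\sum_{q\le Q}\mu^2(q)\prod_{p\nmid q}\kappa_p^2\prod_{p\mid q}(s_p-\kappa_p^2)
 +O\big(N^2\LL^{-18}\big),
\end{equation}
where
\[
 s_p=\frac p{p-1}\sum_{\substack{b_1,b_2\bmod p\\ b_1+b_2\not\equiv N}}w_p(b_1)w_p(b_2).
\]

Among the pairs in the last sum, exactly $A_p$ have $b_1b_2\not\equiv0$.
Exactly $B_p=p-2+\one_{p\mid N-1}$ have $b_1\equiv1$, $b_2\not\equiv0$, and exactly
$C_p=1-\one_{p\mid N-2}$ have $b_1\equiv b_2\equiv1$. Writing $\chi$ for $\chi(p)$, we find
\[
 s_p=\frac p{(p-1)^3}\bigg(\Big(1-\frac\chi p\Big)^2A_p+2\chi\Big(1-\frac\chi p\Big)B_p+\chi^2C_p\bigg)
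 =\frac{pA_p}{(p-1)^3}\Big(1+\chi\frac{V_p}{p^2A_p}\Big),
\]
with
\begin{align*}
 V_p&=(\chi-2p)A_p+2p(p-\chi)B_p+p^2\chi C_p\\
 &=2p^2-6p+(p+3)\chi+(2p-\chi)\one_{p\mid N}+2p(p-\chi)\one_{p\mid N-1}-p^2\chi\one_{p\mid N-2}.
\end{align*}
For $p>2$ this agrees with \eqref{Vp}, while $\chi(2)=0$. Also $pA_p/(p-1)^3$ is the factor at
$p$ of $\mathfrak S^{(3)}(N)$. Thus $\pi^2\prod_ps_p=\mathfrak S_R(N)$ by \eqref{SR}.

Both $s_p$ and $\kappa_p$ are $1+O(p^{-2})$, uniformly in $N$, so the $q$-th term of the sum in
\eqref{R1a} is $O(q^{-3/2})$. Extending the sum to all $q$ changes it by $O(Q^{-1/2})$ and turns
it into $\prod_ps_p$. Therefore
\begin{equation}\label{R1}
 R_1=\tfrac12N^2\mathfrak S_R(N)+O\big(N^2\LL^{-10}\big).
\end{equation}

\paragraph{The estimation of $R_2$.}

We have
\[
 R_2=\sum_{n\le N}H(n)\Lambda_Q(n),\qquad
 H(n)=\sum_{n_1+n_2=N-n}h(n_1)\big(f(n_2)+g(n_2)\big).
\]
Lemma~\ref{L3} gives $\|h\|_1\ll N\LL^{-\theta_1}(\log\LL)^8$. Since $f\ge0$,
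Lemma~\ref{L4} with $q=1$ shows that $\|f\|_1=\sum_{n\le N}(g(n)+h(n))\ll N$, and so
$\|f+g\|_1\le2\|f\|_1+\|h\|_1\ll N$. From this, and from Cauchy's inequality and \eqref{norms},
\[
 \|H\|_1\ll N^2\LL^{-\theta_1}(\log\LL)^8,\qquad \max_n|H(n)|\ll N\LL^5 .
\]
For any fixed integer $k\ge2$, H\"older's inequality and Lemma~\ref{L1} now yield
\begin{equation}\label{R2}
 |R_2|\le\|H\|_1^{1-1/k}\Big(\sum_{n\le N}|H(n)|\,|\Lambda_Q(n)|^k\Big)^{1/k}
 \ll\|H\|_1^{1-1/k}\big(N^2\LL^6\big)^{1/k}\ll N^2\LL^{-\theta_1+7/k}.
\end{equation}

\paragraph{The end of the proof.}

Choose $k>7/\varepsilon$ and insert \eqref{R1} and \eqref{R2} into \eqref{split}.
This gives Theorem~\ref{T1}. $\square$

\end{document}
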